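\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Weak-Coupling Asymptotics of the Dynamical Mass\\ in QED in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermion mass generated by a constant magnetic field in massless QED with $N$ flavors is determined at weak coupling up to a constant factor, with crossed diagrams and screening included:
$m_{dyn}\propto\sqrt{|eB|}\,(N\alpha)^{\eta N}\exp(-\pi t_*/\alpha)$.
The numbers $t_*$ and $\eta$ are defined by a parameter-free flow equation, and a series estimate gives $t_*\approx0.89$, $\eta\approx1.8$. The flow is shown to drive the theory into a regime where mean field theory is asymptotically exact, so that the calculation can be continued into the broken phase. The chiral condensate and the velocity of the Nambu--Goldstone bosons are also obtained.
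\end{abstract}

Gusynin, Miransky and Shovkovy found that a constant magnetic field $B$ breaks the chiral symmetry of massless QED at arbitrarily weak coupling \cite{GMS95}. Their ladder calculation gave $\ln(\sqrt{|eB|}/m_{dyn})\simeq\frac\pi2\sqrt{\pi/2\alpha}$. They later included the screening of the photon and obtained \cite{GMS99}
\begin{equation}
m_{dyn}\sim\sqrt{|eB|}\,(N\alpha)^{1/3}
\exp\left[-\frac{\pi}{\alpha\ln(1.82/N\alpha)}\right],\label{old}
\end{equation}
which has remained the standard result \cite{Review}. The subsequent analyses \cite{KM,HIO} also sum uncrossed photon exchanges. Here we remove this restriction and show that, for $\alpha\to0$ at fixed $N$,
\begin{equation}
m_{dyn}=C_0\sqrt{|eB|}\,(C_1N\alpha)^{\eta N}
\exp\left(-\frac{\pi t_*}{\alpha}\right)[1+o(1)].\label{mass}
\end{equation}
The coupling is renormalized at the scale $\sqrt{|eB|}$. With the same accuracy, the condensate of one flavor at that scale, and the velocity of the Nambu--Goldstone (NG) bosons across the field, are
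\begin{equation}
\langle\bar\psi\psi\rangle\simeq-\frac{Z}{2\pi\alpha}
\left(\frac{\pi}{N\alpha}\right)^{t_*}|eB|\,m_{dyn},\qquad
v_\perp^2\simeq\frac{2\pi\sigma}{\alpha}\,\frac{m_{dyn}^2}{|eB|}.\label{cond}
\end{equation}
The positive numbers $t_*,\eta,\sigma,Z,C_0,C_1$ depend on neither $\alpha$ nor $N$. The first four are defined below by explicit limits. We do not calculate $C_0$ and $C_1$.

That crossed and uncrossed exchanges compete in the lowest Landau level (LLL) is known from the theory of metals \cite{Abr}; for Weyl semimetals see Ref.~\cite{Kundu}. Our one-loop flow is the parquet equation of Brazovskii \cite{Braz}, who found that it admits an asymptotic density-wave solution. Yakovenko \cite{Yak} observed numerically that a repulsive contact interaction flows to this instability, and Ref.~\cite{MPA} extended the analysis to other local interactions.

A one-loop flow, however, only locates a strong coupling scale with logarithmic accuracy. Equations (\ref{mass}) and (\ref{cond}) require control of the singularity itself. We prove that, as the singularity is approached, the interaction spreads over an unbounded number of LLL orbitals. This number acts like the number of colors in the Gross--Neveu model \cite{GN}. It makes the two-loop correction integrable up to the singularity, and it makes the final gap equation exact. The power of $\alpha$ in Eq.~(\ref{mass}) then comes entirely from screened soft photons.

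The statements about the one-loop equation are proved. Their application to QED uses the perturbative renormalization group (RG) and power counting of diagrams, and is not a mathematical construction of the theory. The decimal values of the constants are estimates, and the derivation does not use them.

In Euclidean space the Lagrangian density is
\begin{equation}
{\cal L}=\tfrac14F_{\mu\nu}^2+\sum_{j=1}^N\bar\psi_j\gamma_\mu
\left[\partial_\mu-ie(A^{ext}_\mu+A_\mu)\right]\psi_j .
\end{equation}
We set $|eB|=1$ and start in the Feynman gauge. The letters $k,p,q$ denote momenta perpendicular to the field, and
\[
a=\frac\alpha\pi,\qquad \kappa=Na,\qquad x=\frac{q^2}{2},\qquad
\int_q=\int\frac{d^2q}{2\pi},\qquad k\wedge p=k_1p_2-k_2p_1 .
\]
At longitudinal momenta $\mu\ll1$ only the LLL fermions $\chi$ propagate. The projection of a plane wave on the LLL is $e^{-x/2}T_q$, where the magnetic translations obey
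\begin{equation}
T_kT_p=e^{ik\wedge p/2}\,T_{k+p},\qquad {\rm tr}\,T_q=2\pi\delta^2(q).\label{alg}
\end{equation}
Chiral symmetry, magnetic translations, rotations about the field and boosts along it allow one marginal interaction,
\begin{equation}
{\cal L}_{int}=\frac\pi2\int_q g(q)\,
(\bar\chi\gamma^\parallel_\mu T_q\chi)(\bar\chi\gamma^\parallel_\mu T_{-q}\chi),\label{int}
\end{equation}
with a radial function $g$. It couples right-movers to left-movers. One-photon exchange gives $g=af_1$, where $f_1=e^{-x}/x$.

Two exchanges can be ordered in two ways. The fermion--antifermion ladder has the transverse factor $T_kT_p\otimes T_{-p}T_{-k}=T_{k+p}\otimes T_{-k-p}$. The crossed graph has $T_kT_p\otimes T_{-k}T_{-p}$, which differs by $e^{ik\wedge p}$. The longitudinal integrals are $\pm\int d^2k_\parallel/(2\pi k_\parallel^2)$. Their signs are opposite because the momentum of one massless propagator is reversed. With $g=af$ and $t=a\ln(1/\mu)$, the flow is therefore
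\begin{align}
\partial_tf&=Q(f,f)-\kappa f(q)\int_kf(k)^2(1-\cos k\wedge q)+\dots,\label{flow}\\
Q(f,v)(q)&=\int_kf(k)\,v(q-k)\,(1-\cos k\wedge q).\nonumber
\end{align}
We have included the two-loop term. The interaction (\ref{int}) is an anisotropic perturbation of a current algebra at level $N$. Its two-loop beta function consists of a single term, proportional to the level, in which both structure constants act on currents of the same chirality \cite{GLM}. For the algebra (\ref{alg}) this is the term displayed. As a check, constant $g$ on a torus with $n$ flux quanta gives $dg/d\ln(1/\mu)=n(g^2-Ng^3)$, the two-loop flow of the $SU(n)$ Thirring model \cite{BG}.

Omitting the cosine in $Q$ gives $\ln(1/m_{dyn})\simeq1/\int_qg$. Screening cuts this integral off at $x\sim\kappa$, and the exponent of Eq.~(\ref{old}) results. But the cosine cancels precisely the small-$k$ region which produces $\ln(1/\kappa)$. The gauge of Ref.~\cite{GMS99} removes vertex corrections along a massless line, through $\gamma^\parallel_\mu\gamma^\parallel_\nu\gamma^\parallel_\mu=0$. It does not remove crossed photons that join opposite chiralities, that is, those which span the mass insertion in a self-energy graph.

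Let us now study the one-loop equation $\dot f=Q(f,f)$ with $f(0)=f_1$. Its solution is a series with nonnegative terms,
\begin{equation}
f=\sum_{n\ge1}t^{n-1}f_n\equiv f_1+u,\qquad
(n-1)f_n=\sum_{j=1}^{n-1}Q(f_j,f_{n-j}).\label{series}
\end{equation}
Define $\hat u(q)=\int_ku(k)\cos k\wedge q$ and
\[
H=\int_qu,\qquad S=\int_qxf,\qquad A=\int_q\frac{u}{|q|},\qquad
U^2=\int_qu^2,\qquad \rho=\frac UH .
\]
We also need the linear response to a source $F$,
\begin{equation}
\dot v=2Q(f,v)+F,\qquad v(0)=0,\qquad V=\int_qv .\label{resp}
\end{equation}
Put $W(q)=\int_kf(k)(1-\cos k\wedge q)=W_1+H-\hat u$, where $W_1=\int_0^xdy\,(1-e^{-y})/y$. Integration over $q$ gives
\begin{equation}
\dot H=\int_q\left(f_2+2uW_1-u\hat u\right)+H^2,\quad
\dot S=2\int_qxfW,\quad \dot V=\int_q(2vW+F).\label{mom}
\end{equation}
Plancherel's theorem and the Schwarz inequality give, for all vectors $r$ and $r'$,
\begin{equation}
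\left|\int_k\int_pu(k)u(p)\,e^{ik\wedge p+ik\cdot r+ip\cdot r'}\right|\le U^2.\label{cross}
\end{equation}

Let $t_*$ be the radius of convergence of $H(t)$, and let $\tau=t_*-t$. We claim that $0<t_*<\infty$ and that, as $\tau\to0$,
\begin{equation}
H=\frac{1+O(\tau^{2/5})}{\tau},\qquad \rho^2=O(\tau^{2/5}),\qquad
\tau^2S\to\sigma\in(0,\infty).\label{claim1}
\end{equation}
Moreover, $\tau^2V$ has a finite limit $P[F]$ if $\int_q|F|=O(\tau^{-3+\delta})$ with $\delta>0$, and
\begin{equation}
\tau^2V=\eta+O(\tau^{1/10}),\qquad 0<\eta<\infty,\qquad\mbox{for }F=2xf.\label{claim2}
\end{equation}
Sources are understood to be differences of nonnegative series, each obeying the stated growth condition and a tail bound of the type (\ref{tail}) below. The proof has six steps. In it $C$ and $c$ are positive constants which may change from line to line.

(i) \emph{The singular part $f_1$ costs only a logarithm.} By Eq.~(\ref{series}), $f_n$ is an average over binary trees. Each leaf carries $f_1(k_i)$, each vertex carries a factor $1-\cos$, and $\sum k_i=q$. Let $\Sigma=1+\sum|k_i|$. At vertices adjacent to a leaf use $1-\cos k\wedge p\le k^2p^2/2$. The product of all vertex factors is then at most $2^n\Sigma^{2n}\prod k_i^2$. Since $k^2f_1(k)$ is a Gaussian and $\Sigma^{2n}e^{|q|}\le(2n)!\,e^{2\Sigma}$,
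\begin{equation}
f_n(q)\le(Cn)^{2n}e^{-|q|},\qquad n\ge2.\label{tail}
\end{equation}
Thus the regions $|q|>n^2$ contribute entire functions of $t$, while $W_1\le C\ln n$ elsewhere. Let $\omega$ be any of $u$, $xu$, $u^2$, $v$ (with $F\ge0$), and let $\Omega=\int_q\omega$. Jensen's inequality for the sum over $n$ gives, on bounded intervals of $t$,
\begin{equation}
\int_q\omega W_1\le C+C\,\Omega\ln(2+t\dot\Omega/\Omega).\label{log}
\end{equation}
With Eq.~(\ref{mom}) this implies $\dot H\le C(1+H^2)$. All our upper bounds also hold for the partial sums of the series. Hence $t_*>0$, and $H$ diverges at $t_*$ if $t_*$ is finite.

(ii) \emph{The weight of $u$ does not collect at the origin.} Let a bar denote the average over the angle $\vartheta$ between $k$ and $p$. Put $w=\overline{1-\cos k\wedge p}=1-J_0(|k||p|)$ and $\tilde w=\min(w,\frac12)$. The function $\tilde w$ is nondecreasing in $|k||p|$. There is $\theta<1$ such that
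\begin{equation}
\overline{\left(\frac{1-\cos k\wedge p}{|k+p|}\right)}\le
\frac\theta2\,\tilde w\left(\frac1{|k|}+\frac1{|p|}\right)+Cw .\label{ang}
\end{equation}
To see this, note first that the left side is uniformly bounded. Indeed $1-\cos k\wedge p\le|k||k+p|$, and $|k+p|<1$ on at most a fraction $C/|k|$ of the angles. This proves (\ref{ang}) for $|k||p|>\delta$, where $w\ge c$.

For $|k||p|\le\delta$, the left side is at most $w[1+O(\delta^2)]$ times the mean of $|k+p|^{-1}$ with the weight $\sin^2\vartheta$. This is the angular measure in four dimensions, for which the mean of $|k+p|^{-2}$ equals $\max(|k|,|p|)^{-2}$. The mean of $|k+p|^{-1}$ is therefore strictly less than $1/\max(|k|,|p|)$. Its ratio to $\frac12(|k|^{-1}+|p|^{-1})$ is a continuous function of $\min/\max\in[0,1]$ and is everywhere below one. Taking $\delta$ small gives (\ref{ang}).

The same estimates show that $Q(f_1,u)$ contributes at most $C\int_quW_1\le C\dot H$ to $\dot A$. For $Q(u,u)$ we use (\ref{ang}) and Chebyshev's inequality for oppositely ordered functions, $\int_ku\tilde w/|k|\le(A/H)\int_ku\tilde w$. The result is $dA/dH\le\theta A/H+C$, so that
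\begin{equation}
A\le CH.\label{A}
\end{equation}
At least half of the weight of $u$ thus lies at $|q|>c$, and $\dot H\ge cH^2$. It follows that $t_*<\infty$ and $c\le\tau H\le C$. Substituting (\ref{log}) in the evolution equation of each $\Omega$ bounds $\dot\Omega/\Omega$ by a power of $H$. Near $t_*$ we therefore have $\int_q\omega W_1\le C\,\Omega\ln H$.

(iii) \emph{A fixed fraction of the weight escapes to infinity.} Since $|J_0(z)|\le z^{-1/2}$,
\begin{equation}
|\hat u(q)|\le|q|^{-1/2}\int_k|k|^{-1/2}u(k).\label{decay}
\end{equation}
By (\ref{A}) there is a fixed $K$ such that $H-\hat u\ge0.9H$ for $x>K$. Let $\phi(q)=\min\{1,(x-K)_+/R\}$. For all large $R$,
\begin{equation}
\tfrac12[\phi(k+p)+\phi(k-p)]\ge0.9\,[\phi(k)+\phi(p)]-C\phi(k)\phi(p),\label{test}
\end{equation}
with $C$ independent of $R$. To check this take $|k|\ge|p|$ and a small fixed $\delta$. If $\phi(k)\le1/8$, the cap in $\phi$ is inactive, and (\ref{test}) follows because $(x-K)_+$ is convex and superadditive. If $\phi(p)\ge\delta$, the right side is negative for $C=2/\delta$. In the remaining case $p^2/k^2\le8(\delta+K/R)$, so that $\phi(k\pm p)\ge0.95\,\phi(k)$, which suffices.

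For $Y=\int_q\phi u>0$ we obtain $\dot Y\ge1.62HY-CY^2$. On the other hand $J_0>-0.41$, so $\dot H\le1.42H^2$ near $t_*$. Since $\int H\,dt$ diverges, $\liminf Y/H\ge\epsilon$ with some $\epsilon>0$ independent of $R$.

(iv) \emph{All of the weight escapes.} In the time $s=\int H\,dt$, the probability density $\nu=u/H$ obeys
\begin{equation}
\partial_s\nu=Q(\nu,\nu)-\nu\Big(1-\int_q\nu\hat\nu\Big),\label{nu}
\end{equation}
up to terms whose $L^1$ norm tends to zero. Take any sequence $s_j\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $\nu(s_j+s)$ converges on compactly supported test functions for every real $s$.

The limit satisfies Eq.~(\ref{nu}) exactly. In $\int\nu\hat\nu$ the escaping weight drops out by (\ref{A}) and (\ref{decay}). In $Q$ it drops out because $k+p$ lies in a given disk for only a fraction $O(1/|k|)$ of the directions of $k$. By step (iii), the total weight $z(s)$ of the limit is at most $1-\epsilon$. Integrating Eq.~(\ref{nu}), we find
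\[
\frac{dz}{ds}=-(1-z)\Big(z+\int_q\nu\hat\nu\Big)\le-0.59\,\epsilon z .
\]
Since $z$ stays bounded as $s\to-\infty$, it vanishes identically. Therefore $u/H$ leaves every disk. By (\ref{A}) and (\ref{decay}), $\hat u/H\to0$ uniformly outside any neighborhood of the origin.

(v) \emph{The ratio $\rho$ vanishes as a power.} The Schwarz inequality gives $\int_quQ(f_1,u)\le\int_qu^2W_1$. Hence
\[
U\dot U\le CU^2\ln H+\int_quQ(u,u).
\]
The last integral is at most $2\int_q\hat u^3$, which is $o(1)(1+\rho^2)H^3$ by step (iv). Also $\dot H=[1+o(1)]H^2$. Thus $\partial_s\rho^2\le o(1)-[2-o(1)]\rho^2$, and $\rho\to0$.

We now estimate the two terms of $Q$ separately. The sharp Young inequality in two dimensions \cite{Young}, followed by the Schwarz inequality, gives
\[
\int_k\int_pu(k)u(p)u(k+p)\le\tfrac34\Big(\int_qu^{3/2}\Big)^2\le\tfrac34HU^2.
\]
The term with the cosine equals $2\,{\rm tr}\,O^3$, where $O=\int_ku(k)T_{\sqrt2k}$ is Hermitian and ${\rm tr}\,O^2=U^2/2$. Its modulus is therefore less than $U^3$. It follows that $\partial_s\ln\rho\le-\frac14+o(1)$, and so $\rho\le CH^{-1/5}$. Equations (\ref{mom}) and (\ref{cross}) now give $\dot H/H^2=1+O(\tau^{2/5})$. This proves the first two statements in (\ref{claim1}).

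(vi) \emph{The limits exist.} Splitting the integral in (\ref{decay}) at $|k|=1/\rho$, we get
\begin{equation}
|\hat u(q)|\le CH\rho^{1/2}|q|^{-1/2}\le C\tau^{-9/10}|q|^{-1/2}.\label{uhat}
\end{equation}
Since $S\ge cH$, Eq.~(\ref{mom}) yields $\dot S/S=2/\tau+O(\tau^{-9/10})$. Hence $\tau^2S$ has a finite positive limit.

Next, the Fourier transform of the flow and (\ref{cross}) give $\partial_t\hat u\ge-U^2-CH\ln H$, so that $\hat u\ge-C\tau^{-3/5}$. For $F\ge0$ it follows that
\[
\frac{d}{dt}(\tau^2V)\le C\tau^{-3/5}(\tau^2V)+\tau^2\int_qF .
\]
The nonnegative function $\tau^2V$ is thus bounded, and its derivative has an integrable upper bound. So $P[F]$ exists.

Finally let $F=2xf$ and $A_v=\int_qv/|q|$. Step (ii) gives $\dot A_v\le C(HV+S)$. Equation (\ref{uhat}) gives $\dot V\ge HV+2S-C\tau^{-9/10}A_v$ near $t_*$. Hence $\dot A_v\le C\dot V+C\tau^{-9/10}A_v$, and Gronwall's lemma yields $A_v\le CV$. Using (\ref{uhat}) once more, we find $\dot V=[2/\tau+O(\tau^{-9/10})]V+2S$. This implies (\ref{claim2}) and completes the proof.

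We turn to the corrections to the flow. Because $\ln(1/\mu)=t/a$, the prefactor of the mass requires all corrections of relative order $a$, with or without logarithms. One of them is the two-loop term in Eq.~(\ref{flow}). The other is the one-loop matching of QED to the interaction (\ref{int}) at $\mu=1$:
\begin{equation}
f(0)=f_1-\tfrac12\kappa f_1^2+a\varphi_0+\kappa\varphi_1 .\label{match}
\end{equation}
The second term is the LLL polarization loop, whose coefficient is obtained below. The functions $\varphi_{0,1}(q)$ collect the higher Landau levels and the dependence of the photon propagator on $k_\parallel$. They contain neither $\alpha$ nor $N$. They fall off exponentially at large $q$, since $T_q$ displaces an orbit by $|q|$ and the higher levels are gapped. At small $q$ they are $O(1/x)$ up to logarithms, since the polarization of gapped levels vanishes as $q^2$.

The terms containing $f_1^2$ in Eqs.~(\ref{flow}) and (\ref{match}) produce a logarithmic infrared divergence. It is removed by summing polarization loops on the soft photon line. With $n_\mu=k^\parallel_\mu/|k_\parallel|$, the dressed line is \cite{GMS99}
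\begin{equation}
a\left[f_s\,(\delta_{\mu\nu}-n_\mu n_\nu)+f_1\,n_\mu n_\nu\right],\qquad
f_s=\frac{f_1}{1+\kappa f_1}.\label{dressed}
\end{equation}
We attach this line to a vertex $f(q)$ in all possible ways. Between opposite chiralities its strength is $\frac12(f_1+f_s)=f_1-\frac12\kappa f_1^2+\dots$, and it enters $Q$ twice. Along a single chirality only the part $(f_1-f_s)n_\mu n_\nu$ acts. The self-energy graphs then give $-\frac12(f_1-f_s)$ for each of the two currents. By the Ward identity, the vertex graph gives the opposite amount, multiplied by the phase in $T_kT_qT_{-k}=e^{ik\wedge q}T_q$. The soft contribution to $\partial_tf(q)$ is thus
\begin{equation}
f(q)\int_k\left[(f_1+f_s)-(f_1-f_s)\right](1-\cos k\wedge q)
=2f(q)\int_kf_s\,(1-\cos k\wedge q).\label{soft}
\end{equation}
To first order in $\kappa$, the second term in the bracket reproduces the soft part of the two-loop term in Eq.~(\ref{flow}). This is an independent check of its coefficient.

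For small $k$ the angular average of $1-\cos k\wedge q$ is $xk^2/2$. Therefore
\[
2\int_k(f_s-f_1)(1-\cos k\wedge q)=-2\kappa x\left[\ln\frac1\kappa+O\big(\ln(2+x)\big)\right],
\]
and the last term has a limit as $\kappa\to0$. To the required order, the one-loop equation acquires the source
\begin{equation}
F=-\kappa\ln(1/\kappa)\,2xf+aF_0+\kappa F_1,\label{source}
\end{equation}
where $F_0$ and $F_1$ are independent of $\alpha$ and $N$.

These two sources have finite responses. The matching functions enter as $2Q(\varphi_i,f)$, whose $L^1$ norm is $O(H)$ up to powers of $\ln\tau$. The finite remainder of the $f_1^2$ terms has norm $O(S)$ up to a logarithm. Here we use that the range of $f$ and its gradient grow at most as powers of $1/\tau$, as one sees from step (i) and by differentiating the flow in $q$. The rest of the two-loop term has norm
\begin{equation}
\int_k(2f_1u+u^2)W\le C(SH)^{1/2}A+CHU^2=O(\tau^{-13/5}),\label{twoloop}
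\end{equation}
where we used $W\le\min(Sx,W_1+2H)$. In a theory with a single coupling this norm would grow as $\tau^{-3}$, and the singularity would generate its own power of $\alpha$. The factor $\rho^2$ prevents that here.

We stop the flow at
\[
\tau=a\ell,\qquad \ell=\ln^3(1/a),\qquad \mu=e^{\ell-t_*/a},
\]
and write $h=a(H+V)$ for the integral of the regular part of $g$. Equations (\ref{claim1}), (\ref{claim2}) and (\ref{source}) give
\begin{equation}
\frac1h=\ell+\eta N\ln\frac1\kappa-P[F_0]-NP[F_1]+o(1).\label{h}
\end{equation}
Since $h\simeq1/\ell$, the RG has been used only at weak coupling. The error in (\ref{claim1}) contributes $O(\ell\tau^{2/5})$ to $1/h$. The second order in $F$ contributes $O(\ell^{-1}\ln^2\kappa)$. Three-loop terms are sources of norm $O(a^2H^4)$ and contribute $O(1/\ell)$. All of these vanish as $\alpha\to0$.

It remains to solve the theory below $\mu$, where the longitudinal logarithms are of order $\ell$. The singular part $af_1$ of the coupling can now be dropped. Its screened component has total weight $a\ln(1/\kappa)$. Its longitudinal component would be a gauge transformation if the $T_k$ commuted, so it enters gauge invariant quantities only through $aW_1=O(a\ln(1/a))$. Both are negligible even when multiplied by powers of $\ell$. The loss of screening at $k_\parallel<m_{dyn}$ adds only an integrable logarithm of $k_\parallel$ to the first weight.

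Consider then the self-energy graphs built from the regular part. By Eq.~(\ref{alg}), a rainbow graph with $n$ lines has the transverse factor $h^n$. Any other graph contains either two crossed lines or a closed fermion loop. In the first case we integrate over the two crossed momenta first and use (\ref{cross}). The transverse factor is then at most $\rho^2h^n$. In the second case the trace supplies a delta function, and $\int_ku(k)u(k+r)\le U^2$ gives a factor $N\rho^2$. (Tadpoles vanish by neutrality.) The same counting applies to the Bethe--Salpeter kernel.

Now $\rho^2=O((a\ell)^{2/5})$ vanishes faster than any power of $1/\ell$. Below $\mu$ the rainbow approximation is therefore the leading term of an expansion in $\rho^2$, analogous to the expansion in the inverse number of colors. The gap equation is
\begin{equation}
\frac1h=\int\frac{d^2k_\parallel}{2\pi}\frac1{k_\parallel^2+m_{dyn}^2}
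=\ln\frac{c_0\mu}{m_{dyn}},\label{gap}
\end{equation}
where the number $c_0$ is fixed by the subtraction scheme. When Eq.~(\ref{h}) is inserted, $\ell$ cancels. We obtain Eq.~(\ref{mass}), with $C_0=c_0e^{P[F_0]}$ and $C_1=e^{P[F_1]}/\pi$.

A pair with transverse momentum $P_\perp$ feels the coupling $a\hat u(P_\perp)$. Since $u\ge0$, this is largest at $P_\perp=0$, and the homogeneous condensate is the preferred one. For $N\ge2$ there are $N^2-1$ flavored NG bosons. Summing the ladder and using Eq.~(\ref{gap}), we find their inverse propagator:
\begin{equation}
\frac1{a\hat u(P_\perp)}-\frac1{a\hat u(0)}
+\frac{P_\parallel^2}{4}\int_0^1\frac{dy}{m_{dyn}^2+y(1-y)P_\parallel^2}
\simeq\frac{\sigma P_\perp^2}{2a}+\frac{P_\parallel^2}{4m_{dyn}^2}.
\end{equation}
Here we used $\hat u\simeq H-SP_\perp^2/2$ and $S/H^2\to\sigma$. This gives $v_\perp$ in Eq.~(\ref{cond}). The pole is integrable in four dimensions, so NG exchange causes no infrared divergence in the expansion in $\rho^2$. This confirms the argument about the Mermin--Wagner--Coleman theorem in Ref.~\cite{GMS95}.

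To find the condensate, we add a small bare mass $m_0$. The graphs leading to Eq.~(\ref{soft}) give
\[
\frac{d\ln m_0}{dt}=\int_kf_s+H=\ln\frac1\kappa-\gamma_E+H+o(1),
\]
where $\gamma_E$ is Euler's constant. Higher loops change $\ln m_0(\mu)$ by $o(1)$. At the scale $\mu$, Eq.~(\ref{gap}) and the LLL density $1/2\pi$ give the condensate $-m_{dyn}/(2\pi^2h)$, with $1/h\simeq\tau/a$. Since $m_0\bar\psi\psi$ is RG invariant, we multiply this by $m_0(\mu)/m_0(1)$. The result is the first formula in Eq.~(\ref{cond}), with
\begin{equation}
Z=e^{-\gamma_Et_*}\lim_{t\to t_*}\tau\exp\int_0^tH\,dt'.
\end{equation}
The limit is finite and positive by (\ref{claim1}).

Let us check that these results do not depend on the covariant gauge. Between LLL states the gauge term is proportional to $n_\mu n_\nu k_\parallel^2/(k^2+k_\parallel^2)^2$. At $\mu\ll1$ it is appreciable only for soft $k$, where it changes the longitudinal coefficient in Eq.~(\ref{dressed}). That coefficient cancels in Eq.~(\ref{soft}) and in the flow of $m_0$. The matching at $\mu=1$ can be performed on gauge invariant amplitudes.

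Finally we estimate the constants. With $G_b=b^{-1}e^{-x/b}$ one has
\[
f_1=\int_0^1\frac{db}{b}\,G_b,\qquad
Q(G_b,G_{b'})=G_{b+b'}-\frac{G_{(b+b')/(1+bb')}}{1+bb'},\qquad
\int_qG_bW_1=\ln(1+b).
\]
Let $H_n,S_n,V_n$ be the coefficients of $t^{n-1}$, with $F=2xf$. These formulas give $H_2=\pi^2/12$, $S_2=2\ln2$, $V_2=2$, $V_3=4\ln2$ and
\[
H_3=\int_0^1\!\!\int_0^1\frac{db\,db'}{bb'}\left[\ln(1+b+b')
-\frac1{1+bb'}\ln\frac{(1+b)(1+b')}{1+bb'}\right]\approx0.851 .
\]
We continued the recursion approximately, by hand. Each coefficient function was replaced by a three-parameter trial function fitted to its low moments (a gamma distribution in $x$ for $n\ge3$):
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
H_n&0.822&0.851&1.07&1.35&1.64&1.95&2.26\\
S_n&1.386&2.64&4.7&7.6&11.3&15.8&21.4\\
V_n&2&2.77&5.1&8.9&14.0&20.5&28.4
\end{array}
\]
The term $2\int_quW_1\approx2H\ln(1/\tau)$ in Eq.~(\ref{mom}) suggests $H\approx1/\tau+\ln\tau$, that is, $H_nt_*^n\approx1-t_*/(n-1)$. This gives $t_*=0.87$, $0.90$, $0.89$ and $0.888$ for $n=3,4,6$ and $8$. The successive differences of $S_nt_*^{n+1}$ and $V_nt_*^{n+1}$ estimate $\sigma$ and $\eta$. We obtain
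\begin{equation}
\pi t_*\approx2.8,\qquad \eta\approx1.8,\qquad \sigma\approx1.2 .
\end{equation}
We have no error bounds for these extrapolations.

In conclusion, magnetic catalysis in QED survives the inclusion of crossed diagrams, but at weak coupling the mass is exponentially smaller than Eq.~(\ref{old}) predicts. What remains to be calculated in Eq.~(\ref{mass}) is the pair of numbers $C_0$ and $C_1$, which requires the matching functions in Eq.~(\ref{match}).

The method may also apply to Dirac and Weyl semimetals in the quantum limit. The Coulomb interaction projected on their LLL again has the shape $f_1$, so the one-loop equation and the limits (\ref{claim1}) are the same. The power in the prefactor would have to be derived anew, because these systems lack boost invariance along the field.

\end{document}
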